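\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the Quadrilateral Step in the Harborth Conjecture\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simple quadrilateral whose vertices, side lengths, and one interior
diagonal length are rational. Kintali showed that some interior point is at
rational distance from all four vertices: there is one on that diagonal if no
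three vertices are collinear, and there are infinitely many in the interior
otherwise. We give a short proof of both statements. Counting points on a single
elliptic curve shows that the solutions on a line are dense or number at most
three. The finite case is then settled by inversion, confocal conics, and two
classical descents. No Weierstrass model, rank, or torsion point is computed.
\end{abstract}

\section{Introduction}

Harborth's conjecture \cite{KH} predicts that any planar graph can be drawn
without crossings using segments of integer length. Kleber \cite{Kleber} asks,
in addition, for integer coordinates. The approach of Kemnitz and Harborth
removes a vertex of degree at most five from a triangulation, draws a smaller
triangulation, and looks for a place to restore the vertex. For degree four, this
calls for a point at rational distance from the corners of a quadrilateral in
which the sides and one interior diagonal are rational.

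Kintali \cite{Kintali} proved that such a point always exists, by analyzing
torsion in several families of elliptic curves. We show that plane geometry can
replace this analysis.

\subsection{Basics}

A point is \emph{rational} if it lies in $\Q^2$. We write $PQ$ for the distance
between $P$ and $Q$, and $[P,Q]$ and $(P,Q)$ for the closed and open segments. A
diagonal is \emph{interior} if its open segment lies in the interior of the
polygon. As in \cite{Kintali}, a \emph{qualifying} point for a quadrilateral is
one whose four distances to the vertices lie in $\Q_{>0}$. We use without comment
that a triangle with rational vertices has rational area.

\subsection{Main results and scope}

We reprove the two principal theorems of \cite{Kintali}. Their integer versions
are special cases of the statements below.

\begin{maintheorem}[Non-degenerate case]\label{thm:A}
Suppose that a simple quadrilateral $UAVB$, convex or not, has rational vertices,
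no three of them collinear, and that $[U,V]$ is an interior diagonal. If
$UA,AV,VB,BU,UV\in\Q$, then some rational point of $(U,V)$ qualifies.
\end{maintheorem}

\begin{maintheorem}[Three-collinear case]\label{thm:B}
Suppose that $X,Z,C$ are non-collinear rational points and that $Y$ is a rational
point of $(X,Z)$. If $XY,YZ,ZC,CX,YC\in\Q$, then infinitely many rational points
strictly inside $\triangle XZC$ qualify for $XYZC$.
\end{maintheorem}

Both follow from one statement about points on a line, Theorem~\ref{thm:line}.
The only deep input is Mazur's bound of $16$ on the number of rational torsion
points of an elliptic curve. No result of \cite{Kintali} or \cite{Love} is used in
the proofs. We do not revisit the explicit examples or the special three-collinear
diagonal refinements in \cite{Kintali}.

\subsection{Related work}

Almering \cite{Almering} settled the corresponding problem for triangles. Kemnitz
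and Harborth \cite{KH} constructed a rational-distance point on the line of the
diagonal, but it may fall outside the quadrilateral; see also Chang and Sun
\cite{CS}. The use of elliptic curves to find rational-distance points on a line
goes back at least to Huff \cite{Huff}. Love \cite{Love} studied the general
two-point problem as the ``detour'' problem. He parametrized its solutions by a
degree-four map from a genus-one curve, and determined when a distinguished point
on that curve is torsion. Lemma~\ref{lem:count} uses a covering of this kind, but
not the distinguished point.

The only earlier proof of Theorems~\ref{thm:A} and~\ref{thm:B} known to us is
Kintali's. For Theorem~\ref{thm:A} it combines Love's criterion with Mazur's full
classification. It then treats three exceptional families, each with its own
birational model and list of torsion values. For Theorem~\ref{thm:B} it
parametrizes a circle and transforms a further quartic into Love's form.

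We keep from that paper the reduction to a line, the use of real density, and the
idea of proving Theorem~\ref{thm:B} on a circle through three vertices. Our two
Diophantine obstructions also have counterparts there. One is Fermat's theorem on
squares in arithmetic progression. The other is the classical quartic
$x^4+x^2y^2+y^4=z^2$, which takes the place of a tabulated rank-zero curve of
conductor $48$. Inversion is a known tool for rational distances; see Solymosi and
de Zeeuw \cite{SdZ}. What we add is the direct geometric study of a finite solution
set.

\subsection{Proof strategy and organization}

Let $S$ be the set of rational points on the line $UV$ at rational distance from
$A$ and $B$. It contains $U$ and $V$. We divide the argument according to the size
of $S$, as in Table~\ref{tab:cases}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Size of $S$ & Conclusion & Argument\\
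\midrule
At least four & $S$ is dense & Point count (Lemma~\ref{lem:count})\\
Three & The middle point lies on $[A,B]$ & Ellipse pairing (Lemma~\ref{lem:ellipse})\\
Two & Impossible & Inversion and a hyperbola (Proposition~\ref{prop:two})\\
\bottomrule
\end{tabular}
\caption{The three cases of the proof.}\label{tab:cases}
\end{table}

Section~\ref{sec:tools} lists the standard tools. Sections~\ref{sec:A}
and~\ref{sec:B} prove Theorems~\ref{thm:A} and~\ref{thm:B}.
Appendix~\ref{app} recalls the two classical descents.

\section{Shared arithmetic tools}\label{sec:tools}

\subsection{Normalization and inversion}\label{sec:norm}

Let $\ell$ be the $x$-axis. If $U\ne V$ are rational points with $UV\in\Q$, then,
in complex notation, $z\mapsto(z-U)\overline{(V-U)}/UV$ is an isometry that
permutes $\Q^2$ and carries the line $UV$ to $\ell$. So any such line may be taken
to be $\ell$. Rational points of $\ell$ are at rational distance from one another.

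For rational points $A=(a,b)$ and $B=(c,d)$ with $b>0>d$, put
\[
S(A,B)=\{P\in\ell\cap\Q^2:\ PA,\,PB\in\Q\}.
\]

\emph{Inversion} at a rational point $O$ is the map $P\mapsto P'=O+(P-O)/OP^2$. It
is an involution that preserves rational points and every open ray from $O$. It
sends a line missing $O$ into a circle through $O$, and it satisfies
\begin{equation}\label{eq:inv}
OP'=\frac1{OP},\qquad P'Q'=\frac{PQ}{OP\cdot OQ}.
\end{equation}
If $O\in S(A,B)$, then $OA$ and $OB$ are rational, as is $OP$ for every rational
$P\in\ell$. Hence \eqref{eq:inv} gives
\begin{equation}\label{eq:invS}
S(A',B')=\{O\}\cup\{P':P\in S(A,B),\ P\ne O\}.
\end{equation}

\subsection{Torsion and real density}

\begin{theorem}[Mazur {\cite[Theorem~8]{Mazur}}]\label{thm:mazur}
An elliptic curve over $\Q$ has at most $16$ rational points of finite order.
\end{theorem}

For an elliptic curve $E$ over $\Q$, the identity component $E(\R)^0$ is
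isomorphic to the circle $\R/\Z$ and has index at most two in $E(\R)$
\cite[Section~V.2]{Silverman}. Infinite subgroups of the circle are dense. So if
$E(\Q)$ is infinite, the rational points of $E(\R)^0$ are dense in $E(\R)^0$.

\subsection{Two classical obstructions}

The next two facts are old; see \cite[Chapter~4]{Mordell}. Proofs are in
Appendix~\ref{app}.

\begin{lemma}[Euler's quartic]\label{lem:euler}
The equation $x^4+x^2y^2+y^4=z^2$ has no solution in positive integers.
\end{lemma}

\begin{lemma}[Fermat]\label{lem:fermat}
If $u,h\in\Q_{>0}$, then $u^2-h^2$ and $u^2+h^2$ are not both rational squares.
\end{lemma}

\section{Non-degenerate quadrilaterals}\label{sec:A}

Fix rational points $A=(a,b)$ and $B=(c,d)$ with $b>0>d$. Write $S=S(A,B)$, let
$M$ be the point where $[A,B]$ crosses $\ell$, and put $w(P)=PA+PB$.

\begin{theorem}[Line theorem]\label{thm:line}
Suppose that $S$ has at least two points and is not dense in $\ell$. Then
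$S=\{P_1,M,P_2\}$ with $M\in(P_1,P_2)$. Moreover, $w(P_1)=w(P_2)$, and the points
$P_1,A,P_2,B$ lie on a circle.
\end{theorem}

\subsection{The point count}

\begin{lemma}[Dense or small]\label{lem:count}
Either $S$ is dense in $\ell$, or $|S|\le3$.
\end{lemma}

\begin{proof}
Suppose first that $B=(a,-b)$. For $t\in\Q_{>0}$, the point of $\ell$ with abscissa
$a+b(t-t^{-1})/2$ is at distance $b(t+t^{-1})/2$ from both $A$ and $B$. These
points are dense in $\ell$.

Otherwise, define $E\subset\mathbb P^3$, in coordinates $(x:z:p:q)$, by
\[
p^2=(x-az)^2+b^2z^2,\qquad q^2=(x-cz)^2+d^2z^2.
\]
The zeros $x/z=a\pm ib,\ c\pm id$ of the right sides are distinct, so $p$ and $q$
never vanish together on $E$. The gradients of the two equations are clearly
independent where $pq\ne0$. Where $p=0$, say, the first gradient is nonzero because
the zero is simple, and only the second has a nonzero $q$-component. Thus $E$ is a
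smooth intersection of two quadrics, hence an elliptic curve with origin
$\mathcal O=(1:0:1:1)$.

The rational points of $E$ are the four points $(1:0:\pm1:\pm1)$ and, for each
$P=(x,0)\in S$, the four points $(x:1:\pm PA:\pm PB)$. So
\[
|E(\Q)|=4|S|+4.
\]
If $S$ is finite, all these points have finite order, and Theorem~\ref{thm:mazur}
gives $|S|\le3$.

Suppose that $S$ is infinite. The map $P=(x,0)\mapsto(x:1:PA:PB)$ is a
homeomorphism from $\ell$ onto an open arc of $E(\R)$. The arc tends to
$\mathcal O$ as $x\to+\infty$, so it lies in $E(\R)^0$. Rational points are
therefore dense in the arc, and $S$ is dense in $\ell$.
\end{proof}

Elliptic curves are not needed again.

\subsection{The ellipse pairing}

\begin{lemma}[Ellipse pairing]\label{lem:ellipse}
Suppose that $S$ is finite, with points $Q_1,\dots,Q_n$ in order along $\ell$. Then
$w(Q_i)=w(Q_{n+1-i})$ for all $i$. If $n$ is odd, the middle point is $M$.
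\end{lemma}

\begin{proof}
On $\ell$ the function $w$ is strictly convex and tends to infinity in both
directions. By the triangle inequality its minimum is at $M$. So each $P\ne M$ on
$\ell$ has a unique partner $P^*$ on the other side of $M$ with $w(P^*)=w(P)$.
Setting $M^*=M$, we obtain an order-reversing involution of $\ell$ whose only fixed
point is $M$. It suffices to show that it maps $S$ into $S$, for then
$Q_i^*=Q_{n+1-i}$.

Let $P\in S\setminus\{M\}$ and $k=w(P)\in\Q$. A point $Q=(x,0)$ with $w(Q)=k$
satisfies
\[
QA=\frac k2+\frac{QA^2-QB^2}{2k}=L(x),
\]
where $L$ is an affine function with rational coefficients and slope $(c-a)/k$.
This slope has absolute value less than $1$, since $k\ge AB>|c-a|$. The abscissae
of $P$ and $P^*$ are thus the two roots of the quadratic
$(x-a)^2+b^2-L(x)^2\in\Q[x]$. One root is rational, hence so is the other, $x^*$.
Then $P^*A=L(x^*)$ and $P^*B=k-L(x^*)$ are rational too.
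\end{proof}

\subsection{The two-point case}

\begin{proposition}[Exclusion of two points]\label{prop:two}
The set $S$ cannot have exactly two points.
\end{proposition}

\begin{proof}
\emph{The five lengths.}
Suppose that $S=\{U,V\}$. Lemma~\ref{lem:ellipse} gives $UA+UB=VA+VB$. After a
rational scaling this common value is $2$, so
\[
UA=1+e,\quad UB=1-e,\qquad VA=1+f,\quad VB=1-f
\]
with $e,f\in\Q\cap(-1,1)$. Invert at $U$. By \eqref{eq:invS} we have
$S(A',B')=\{U,V'\}$, so the same lemma gives $UA'+UB'=V'A'+V'B'$. By
\eqref{eq:inv}, this reads
\[
\frac1{1+e}+\frac1{1-e}=\frac1{UV}\left(\frac{1+f}{1+e}+\frac{1-f}{1-e}\right),
\qquad\text{that is,}\qquad UV=1-ef.
\]

\emph{A third point.}
We look for the second intersection of $\ell$ with the hyperbola through $U$ that
has foci $A,B$. Put $P=(1-t)U+tV$ and $g=(1-t)e+tf$. Stewart's formula
$PA^2=(1-t)\,UA^2+t\,VA^2-t(1-t)\,UV^2$ and its analogue for $B$ give
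\[
PA^2=(1+g)^2-\delta,\qquad PB^2=(1-g)^2-\delta,\qquad
\delta=t(1-t)(1-e^2)(1-f^2).
\]
Set $m=e(e+ef^2-2f)$ and $n=f(f+fe^2-2e)$, so that $m-n=e^2-f^2$. For $e\ne0$,
\begin{align*}
PA^2-\Bigl(\frac ge+e\Bigr)^2=PB^2-\Bigl(\frac ge-e\Bigr)^2
&=\frac{1-e^2}{e^2}\bigl(e^2-g^2-e^2t(1-t)(1-f^2)\bigr)\\
&=\frac{1-e^2}{e^2}\,t\,(m-nt).
\end{align*}
If $m$, $n$, and $m-n$ were all nonzero, then $t=m/n\notin\{0,1\}$ would give a
third point of $S$. Exchanging $U$ and $V$ exchanges $m$ and $n$, so we may assume
that $m=n$ or $m=0$. Thus
\[
e=f,\qquad e=0,\qquad e=-f,\qquad\text{or}\qquad e=\frac{2f}{1+f^2}.
\]

\emph{The remaining values of $e$.}
If $e=f$, then $A$ and $B$ lie on the perpendicular bisector of $[U,V]$. The
midpoint of $[U,V]$ is at distances $b$ and $-d$ from them, so it is a third point
of $S$.

If $e=0$, then $A$, $B$, and $V$ lie on the unit circle about $U$. Let $W=2U-V$ be
the antipode of $V$. The triangles $VAW$ and $VBW$ have right angles at $A$ and
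$B$, and their areas give $WA=2b/VA$ and $WB=-2d/VB$. So $W$ is a third point of
$S$.

For the last two values, put $\kappa=(1-e)(1-f)$. Heron's formula for the area
$\Delta$ of $\triangle UVA$, whose sides are $1+e$, $1+f$, $1-ef$, is
\[
16\Delta^2=(4-\kappa)\cdot(1+e)(1+f)\cdot(1-e)(1+f)\cdot(1+e)(1-f).
\]
Hence $\kappa(4-\kappa)$ is a rational square. For $e=-f$ and $e=2f/(1+f^2)$,
respectively,
\[
(\kappa,\,4-\kappa)=(1-f^2,\ 3+f^2),\qquad
(\kappa,\,4-\kappa)=\left(\frac{(1-f)^3}{1+f^2},\ \frac{(1+f)(3+f^2)}{1+f^2}\right).
\]
In both cases $(1-f^2)(3+f^2)$ is a rational square. Write $1+f=\lambda p$ and
$1-f=\lambda q$, with $\lambda\in\Q$ and $p,q$ coprime positive integers. Then
\[
(1-f^2)(3+f^2)=\lambda^4\,pq\,(p^2+pq+q^2).
\]
The integers $p$, $q$, and $p^2+pq+q^2$ are pairwise coprime, so each is a square.
This contradicts Lemma~\ref{lem:euler}.
\end{proof}

\subsection{Completion of the proofs}

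\begin{proof}[Proof of Theorem~\ref{thm:line}]
Lemma~\ref{lem:count} and Proposition~\ref{prop:two} give $|S|=3$. By
Lemma~\ref{lem:ellipse}, the middle point is $M$ and the outer points satisfy
$w(P_1)=w(P_2)$.

Now invert at $P_1$. By \eqref{eq:invS}, the set $S(A',B')$ consists of
$P_1,P_2',M'$, in this order. Lemma~\ref{lem:ellipse} shows that the line $A'B'$
crosses $\ell$ at $P_2'$. It therefore misses $P_1$, and inverting back gives a
circle through $P_1,A,P_2,B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{sec:norm} we may assume that $U,V\in\ell$. The interior diagonal
splits the quadrilateral into two non-overlapping triangles with base $[U,V]$. So
$A$ and $B$ lie on opposite sides of $\ell$, say with $A$ above. We have
$U,V\in S$, and every other point of $S$ qualifies.

If $S$ is dense, it meets $(U,V)$. Otherwise Theorem~\ref{thm:line} applies.
Neither $U$ nor $V$ equals $M$, because no three vertices are collinear. So they
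are the outer points of $S$, and $M\in(U,V)$ is the required point.
\end{proof}

\begin{remark}[Infinitude]
The proof shows that qualifying points are dense on the diagonal unless the
quadrilateral is cyclic, $UA+UB=VA+VB$, and $AB=MA+MB$ is rational. In particular,
they are dense whenever the quadrilateral is concave. The three-point alternative
does occur: it is shown in \cite{Kintali} that the center of a $30\times40$
rectangle is the only qualifying point on an open diagonal.
\end{remark}

\section{Three-collinear quadrilaterals}\label{sec:B}

We first find points on the line of a side. An inversion then moves them into the
triangle.

\begin{proposition}[Density along a side]\label{prop:side}
Under the hypotheses of Theorem~\ref{thm:B}, suppose that the lines $XC$ and $XZ$
are not perpendicular. Then the qualifying rational points on the line $XC$ are
dense in that line.
\end{proposition}

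\begin{proof}
Take the line $XC$ to be $\ell$. The points $Y$ and $Z$ lie on the same side of it,
and after a reflection they lie above. Put $A=Y$, and let $B$ be the mirror image
of $Z$ in $\ell$. Then $S=S(A,B)$ contains $X$ and $C$, and all its other points
qualify. Suppose that $S$ is not dense, and apply Theorem~\ref{thm:line}.

The rays $XA$ and $XB$ are mirror images in $\ell$ and are not perpendicular to it,
so $X\notin[A,B]$. Hence $X$ is an outer point of $S$. Let $N$ be the other one. In
the circle through $X,A,N,B$, the inscribed angles $NXA$ and $NXB$ are equal, so
$NA=NB$. Together with $NA+NB=XA+XB$, this gives
\[
NY=NZ=\frac{XY+XZ}{2}=XF,
\]
where $F$ is the midpoint of $[Y,Z]$. In particular, $F$ is the foot of the
perpendicular from $N$ to the line $XZ$. Put $u=XF$ and $h=NF$. Then
$u\in\Q_{>0}$. Also $h\in\Q_{>0}$, because $\triangle NYZ$ has nonzero rational
area and rational base $YZ$. The right triangles $NFY$ and $NFX$ give
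\[
u^2-h^2=YF^2,\qquad u^2+h^2=XN^2.
\]
Since $YF$ and $XN$ are rational, this contradicts Lemma~\ref{lem:fermat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Invert at $Y$. By \eqref{eq:inv}, the points $X',Y,Z',C'$ again satisfy the
hypotheses. The line $X'Z'$ is the line $XZ$, and $C'$ lies on the same side of it
as $C$. The lines $X'C'$ and $Z'C'$ cannot both be perpendicular to it. By
symmetry, assume that $X'C'$ is not.

By Proposition~\ref{prop:side}, there are rational points $P_j$, qualifying for
$X'YZ'C'$, that tend to infinity along the ray from $X'$ through $C'$. By
\eqref{eq:inv}, their inverses $P_j'$ are rational points qualifying for $XYZC$.
They tend to $Y$ within the open half-plane that is bounded by the line $XZ$ and
contains $C$. Since $Y\in(X,Z)$, all but finitely many of them lie strictly inside
$\triangle XZC$.
\end{proof}

\paragraph{Perspective.}
Some bound on torsion is implicit in any proof of Theorem~\ref{thm:A}. Take
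$A=(0,h)$ and $B=(0,-k)$ with distinct $h,k\in\Q_{>0}$, and suppose that the curve
of Lemma~\ref{lem:count} had a finite group of more than $16$ rational points. Then
$S$ would be finite and symmetric about the origin, with at least two points on the
positive half-axis. Two consecutive ones would contradict Theorem~\ref{thm:A}. The
argument above shows that nothing about torsion is needed beyond the bound $16$. It
does not address the pentagon step of the Kemnitz--Harborth induction.

\appendix
\section{The two classical descents}\label{app}

The arguments here are standard and are included for completeness. Both use the
fact that a primitive Pythagorean triple has legs $m^2-n^2$ and $2mn$ and hypotenuse
$m^2+n^2$, where $m>n>0$ are coprime and of opposite parity.

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
Take a solution with $xy$ least. Then $x$ and $y$ are coprime, and reduction modulo
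$4$ shows that they are not both odd. Say $x$ is odd and $y=2u$. With
$k=x^2+2u^2$, both $z$ and $k$ are odd, and
\[
\frac{z+k}{2}\cdot\frac{z-k}{2}=3u^4.
\]
A prime dividing both factors would divide $k$ and $u$, hence $x$ and $y$. So the
factors are $r^4$ and $3s^4$ in some order, with $r,s$ coprime and $rs=u$. Thus
$x^2=\pm(r^4-3s^4)-2r^2s^2$. The minus sign gives $x^2+(r^2+s^2)^2=4s^4$, which is
impossible modulo $4$. The plus sign gives
\[
x^2=(r^2+s^2)(r^2-3s^2).
\]
These factors are odd and differ by $4s^2$, so they are coprime. They are therefore
squares $\alpha^2$ and $\beta^2$, and $(\beta,2s,\alpha)$ is a primitive
Pythagorean triple. Hence $s=mn$ and $\alpha=m^2+n^2$, and
$r^2=\alpha^2-s^2=m^4+m^2n^2+n^4$. Since $mn=s\le u<xy$, this contradicts
minimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fermat}]
Clear denominators and take a counterexample in positive integers with $u$ least.
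Then $u$ and $h$ are coprime, and reduction modulo $4$ shows that they are not both
odd. So $u^2-h^2=r^2$ and $u^2+h^2=s^2$ with $s>r>0$ odd. The integers
$k=(s+r)/2$ and $l=(s-r)/2$ satisfy $k^2+l^2=u^2$ and $2kl=h^2$. Thus $(k,l,u)$ is
a primitive Pythagorean triple, and
\[
u=m^2+n^2,\qquad h^2=4\,mn(m-n)(m+n).
\]
The factors $m$, $n$, $m-n$, $m+n$ are pairwise coprime, so all are squares. Then
$(\sqrt m,\sqrt n)$ is an integer counterexample with $\sqrt m<u$, a contradiction.
\end{proof}

\end{document}
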